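\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\SW}{\mathcal{SW}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Exotic surfaces in every closed oriented 4-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fintushel and Stern found infinite families of exotic surfaces in symplectic $4$-manifolds, and Miyazawa, Baraglia, and Jo--Tagliente found them in the quotients of certain involutions. We show that no such structure is needed: every closed, oriented, smooth $4$-manifold contains infinitely many connected nonorientable surfaces that are topologically isotopic but pairwise smoothly non-isotopic. The main geometric input is that every indefinite $4$-manifold contains a connected surface whose complement embeds in a closed symplectic $4$-manifold. As a further application, Miyazawa's exotic projective planes stay exotic in every indefinite $4$-manifold once a fixed two-component surface is removed.
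\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth $4$-manifold. We call two smoothly embedded closed surfaces in $X$ \emph{topologically isotopic} if an ambient isotopy through homeomorphisms carries one to the other, and \emph{smoothly isotopic} if an ambient isotopy through diffeomorphisms does. An \emph{exotic family} is a collection of surfaces that lie in one topological isotopy class and in pairwise distinct smooth isotopy classes. The first infinite exotic family was found in $S^4$ by Finashin, Kreck, and Viro \cite{FKV88}. Fintushel and Stern \cite{FS97} introduced rim surgery and applied it to symplectic surfaces in symplectic $4$-manifolds; for later developments, see \cite{Fin02, Kim06, KR08, Mar13, HS20}.

More recently, Miyazawa \cite{Miy23} used Real Seiberg--Witten theory to construct an infinite exotic family $\{P_n\}_{n=0}^\infty$ of projective planes in $S^4$; see also \cite{BM26}. Baraglia \cite{Bar26} carried these examples into the quotients of a large class of involutions. Jo and Tagliente \cite{JT26} then showed that, under further hypotheses, the branch surface itself belongs to an infinite exotic family. An exotic unknotted sphere in $S^4$ has also been announced \cite{OAI26}; we do not use it.

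Each of these results requires something of the ambient manifold: a symplectic form, a nonzero Seiberg--Witten invariant, a definite intersection form, or a suitable branched cover. Nor is it known that a local example stays exotic inside an arbitrary manifold, since the invariants involved vanish after a connected sum with $S^2\times S^2$. This leaves a basic question: \emph{does every closed oriented smooth $4$-manifold contain exotic surfaces?} It is the codimension-two analogue of asking whether every smooth $4$-manifold has an exotic copy, and to our knowledge it was open even in the simply-connected case. Our first main result answers it.

\begin{theorem}\label{thm:main}
Let $X$ be a closed, connected, oriented, smooth $4$-manifold. Then $X$ contains an infinite exotic family $\{F_n\}_{n=0}^\infty$ of connected nonorientable surfaces, with the following additional properties.
\begin{itemize}[leftmargin=2em]
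\item The surfaces coincide outside a $4$-ball, and the topological isotopies are supported in this ball.
\item No two of the pairs $(X,F_n)$ are diffeomorphic.
\end{itemize}
\end{theorem}

There is no hypothesis on the fundamental group, the intersection form, or the Seiberg--Witten invariants of $X$. We say that $X$ is \emph{indefinite} if $b_+(X)>0$ and $b_-(X)>0$, and \emph{definite} otherwise. The definite case with $b_1(X)=0$ follows from Baraglia's work. The indefinite case is the substantial one, and it rests on our second result.

\begin{theorem}\label{thm:embedding}
Let $X$ be a closed, connected, oriented, indefinite, smooth $4$-manifold. Then there is a connected nonorientable surface $F\subset X$ such that $X-F$ has an orientation-preserving embedding in a closed, simply-connected, symplectic $4$-manifold.
\end{theorem}

Thus whatever makes the Seiberg--Witten invariants of $X$ vanish can be destroyed by deleting one surface. This also lets us detect Miyazawa's planes, which we regard as surfaces in a $4$-ball.

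\begin{theorem}\label{thm:planes}
Let $X$ be as in Theorem \ref{thm:embedding}. Then there is a two-component surface $C\subset X$ such that, when the planes $P_n$ are placed in a ball in $X-C$, the surfaces $C\amalg P_n$ form an exotic family. No two of the pairs $(X,C\amalg P_n)$ are diffeomorphic.
\end{theorem}

\begin{remark}
We do not control the genus of the surfaces in Theorem \ref{thm:main}. The method does not produce orientable examples, and it does not treat nonorientable $X$.
\end{remark}

\subsection*{Outline of the proofs}
We follow the scheme of Jo and Tagliente \cite{JT26}. They tie a knot into a surface inside a ball and rely on three facts.
\begin{enumerate}[label=(\arabic*), leftmargin=2em]
\item The operation is a knot surgery on the exterior of the surface. If the fundamental group is cyclic before and after, and the knot has Arf invariant zero, an argument of Kim and Ruberman \cite{KR08} shows that it is topologically trivial.
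\item The operation multiplies an invariant of Seiberg--Witten type by a known factor. Divisibility then separates the surfaces, however a diffeomorphism might act on spin$^c$ structures.
\item A symplectic form, through Taubes' theorem, guarantees that the invariant is nonzero to begin with.
\end{enumerate}
The first two facts are local. Only the third concerns the ambient manifold, and our task is to supply it for an arbitrary $X$.

For definite $X$, nonvanishing follows from a parity argument, and we use the same local knot as \cite{JT26}. For indefinite $X$, Theorem \ref{thm:embedding} supplies the symplectic form. The same local knot then gives Theorem \ref{thm:planes}. To obtain connected surfaces, we use Kim's twisted rim surgery \cite{Kim06} inside a ball instead, with the ordinary Seiberg--Witten invariant.

\vspace{1mm}
To prove Theorem \ref{thm:embedding}, we start with a broken Lefschetz fibration on $X$ that has one circle of folds. This circle lies on an annulus or M\"obius band whose boundary is a $2$-braid on the lower-genus side. We arrange that the braid is null-homologous, and we cap it with a surface having only positive branch points. The result is $F$. On the lower-genus side, deleting $F$ punctures each fiber twice. Joining the two punctures by a tube restores the missing handle and produces an honest Lefschetz fibration.

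The surface $F$ plays the role of a Donaldson hypersurface \cite{Don96} for the near-symplectic structures of \cite{ADK05}. The cap is in the spirit of the symplectic hats of Etnyre and Golla \cite{EG22}. Detecting rim surgery by embedding the exterior in a symplectic manifold goes back to \cite{FS97}.

\subsection*{Organization of the paper}
Section \ref{sec:top} describes the two local operations and their topological triviality. Section \ref{sec:SW} collects the gauge theory. Section \ref{sec:proofs} deduces the three theorems from Proposition \ref{prop:cap}, a precise form of Theorem \ref{thm:embedding}. Sections \ref{sec:BLF} and \ref{sec:complement} prove that proposition and are independent of Sections \ref{sec:top} and \ref{sec:SW}.

\section{Topological isotopy}\label{sec:top}

We write $\nu$ for a tubular neighborhood. For a knot $K\subset S^3$, let $E(K)$ be its exterior, with meridian $\mu_K$ and longitude $\lambda_K$. \emph{Knot surgery} \cite{FS98} along a torus $T$ with trivial normal bundle replaces $\nu T$ by $S^1\times E(K)$, so that $\lambda_K$ is glued to the meridian of $T$. We denote the result of knot surgery on $Z$ by $Z_K$.

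\subsection{Miyazawa's projective planes}
Let $P_0\subset S^4$ be the standard projective plane with normal Euler number $2$. Let $\rho P$ be the $1$-roll spin of the $(-2,3,7)$-pretzel knot, and put $P_n:=P_0\#n(\rho P)$.

\begin{proposition}[{\cite{Miy23}, \cite[Proposition 2.4 and Corollary 2.8]{JT26}}]\label{prop:planes}
The group $\pi_1(S^4-P_n)$ has order two and is generated by a meridian. There is a topological isotopy from $P_n$ to $P_0$ that fixes a ball meeting $P_0$ in a standard disk.
\end{proposition}

It follows that, for any surface $B$ in a $4$-manifold, the surfaces $B\#P_n$ are topologically isotopic by isotopies supported in a ball. The same holds for the split unions $B\amalg P_n$.

\subsection{Rim surgery on the Hopf annulus}\label{subsec:rim}
Let $G\subset D^4$ be the \emph{Hopf annulus}, that is, the Milnor fiber of a node. Let $\alpha$ be its core and $V$ its exterior. The group $\pi_1(V)$ is infinite cyclic, generated by a meridian $m$.

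Identify a neighborhood of $\alpha$ with $S^1\times D^3$ so that it meets $G$ in $S^1\times I$, where $I$ is a diameter. Let $s=S^1\times\{*\}$ with $*\in\partial D^3-I$. Rotating $D^3$ about $I$ as we go around $S^1$ changes the class of $s$ by a multiple of $m$. We choose the identification so that $s=m$ in $\pi_1(V)$.

Let $G_K$ be obtained from $G$ by replacing $I$ with an arc knotted as $K$. This is a $1$-twist rim surgery \cite{FS97, Kim06}. The exterior of $G_K$ is the result $V_K$ of knot surgery on $V$ along the \emph{rim torus} $R=S^1\times(\text{meridian of }I)$. The $S^1$ factor of $S^1\times E(K)$ corresponds to $s$, and $\mu_K$ corresponds to $m$.

The next proposition adapts the argument of \cite{KR08} and \cite[Theorem 2.2]{JT26} to an infinite cyclic group. A related local statement appears in \cite{JMZ21}.

\begin{proposition}\label{prop:rim}
If $\Arf(K)=0$, then $G_K$ is topologically isotopic to $G$ rel $\partial D^4$.
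\end{proposition}

\begin{proof}
The part of $V$ inside $S^1\times D^3$ is a collar. Van Kampen's theorem therefore gives
\[
\pi_1(V_K)\cong\bigl(\Z\langle s\rangle\times\pi_1(E(K))\bigr)/(s=\mu_K).
\]
The relation makes $\mu_K$ central, so this group is infinite cyclic.

Let $O$ be the unknot. The standard degree-one map $E(K)\to E(O)$ gives a map $f:V_K\to V_O\cong V$ that is the identity outside $\nu R$ and an isomorphism on $\pi_1$. Consider homology with $\Z[t^{\pm1}]$ coefficients, where $s$ and $\mu_K$ both act by $t$. The homology of $E(K)$ differs from that of $E(O)$ by the Alexander module, on which $t-1$ is invertible. By the Wang sequence, $S^1\times E(K)\to S^1\times E(O)$ is a homology isomorphism with these coefficients. By Mayer--Vietoris, so is $f$. Hence $f$ is a homotopy equivalence rel boundary.

The normal invariant of $f$ lies in $H^4(V,\partial V;\Z)\oplus H^2(V,\partial V;\Z_2)$. The first component is a difference of signatures and vanishes. The second is $\Arf(K)\operatorname{PD}[R]$ by \cite[Lemma 2.4]{KR08}, a computation that takes place in $\nu R$. So $f$ is normally cobordant rel boundary to the identity.

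The surgery obstruction of a normal cobordism lies in $L_5(\Z[\Z])\cong\Z$. This group is generated by the product of $S^1$ with the $E_8$ surgery problem. Summing with copies of this product along a circle makes the obstruction zero. Since $\operatorname{Wh}(\Z)=0$ and $\Z$ is a good group, surgery and the $s$-cobordism theorem \cite{FQ90} give a homeomorphism $V_K\to V$ rel boundary. It extends over $\nu G$ to a homeomorphism of $D^4$ that fixes $\partial D^4$ and takes $G_K$ to $G$. The Alexander trick provides the isotopy.
\end{proof}

\section{Seiberg--Witten theory}\label{sec:SW}

\subsection{The Real degree}
Let $Q$ be a closed, connected, oriented $4$-manifold and $B\subset Q$ a nonempty closed surface. Let $Y\to Q$ be a double cover branched along $B$, with covering involution $c$. A superscript $-c$ on a Betti number refers to the $(-1)$-eigenspace of $c^*$.

Assume that $b_1(Y)^{-c}=0$. Then every spin$^c$ structure $\fs$ with $c^*\fs\cong\overline{\fs}$ admits a Real structure \cite[Section 2]{Bar26}. Put $d(\fs)=(c_1(\fs)^2-\sigma(Y))/8$. If $\fs$ is Real and $d(\fs)=b_+(Y)^{-c}$, the \emph{Real degree} $|\deg_R(Y,c,\fs)|$ is defined. It is a nonnegative integer, and it vanishes when $d(\fs)$ is odd. We use the following known results.

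\begin{theorem}\label{thm:real}
Let $(Y,c)$ be as above.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=2em]
\item If $d(\fs)=b_+(Y)^{-c}=0$, then the Real degree is odd \cite{Bar26}.
\item Suppose that $b_1(Y)=0$, that $b_+(Y)\equiv3\pmod4$, and that $\omega$ is a symplectic form inducing the orientation with $c^*\omega=-\omega$. Then the canonical spin$^c$ structure is Real and has Real degree $2$ \cite[Theorem 3.6]{JT26}.
\item Suppose that $b_+(Y)^{-c}$ is even. Every Real degree of $(Y,c)$ is also a Real degree of the corresponding cover of $(Q,B\#P_0)$. The Real spin$^c$ structures on the corresponding cover of $(Q,B\#\rho P)$ are in bijection with those on $(Y,c)$, and the bijection multiplies Real degrees by $3$. See \cite{Miy23, Bar26} and \cite[Theorem 3.3 and Corollary 3.5]{JT26}.
\end{enumerate}
\end{theorem}

Let $\mathcal D(Q,B)$ be the set of all nonzero Real degrees of all double covers of $Q$ branched along $B$ that satisfy $b_1^{-c}=0$.

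\begin{corollary}\label{cor:real}
If $\mathcal D(Q,B)$ is nonempty, then no two of the pairs $(Q,B\#P_n)$ are orientation-preservingly diffeomorphic.
\end{corollary}

\begin{proof}
The set $\mathcal D(Q,B\#P_0)$ is nonempty by Theorem \ref{thm:real}(c). Summing with a $2$-knot does not change the first homology of the exterior, so the branched double covers of $(Q,B\#P_n)$ correspond bijectively to those of $(Q,B\#P_0)$. Hence $\mathcal D(Q,B\#P_n)=3^n\,\mathcal D(Q,B\#P_0)$. These sets have distinct minima.
\end{proof}

\subsection{The knot surgery formula}
For a closed, simply-connected $4$-manifold $Z$ with $b_+(Z)>1$, we regard the Seiberg--Witten invariant as an element $\SW(Z)$ of the group ring $\Z[H_2(Z)]$. It is nonzero when $Z$ is symplectic \cite{Tau94}.

\begin{theorem}[{\cite{FS98, Tau01}; see \cite[Lecture 3]{FS09}}]\label{thm:FS}
Let $T\subset Z$ be a torus of square zero with simply-connected complement. Under the natural identification $H_2(Z_K)\cong H_2(Z)$, we have
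\[
\SW(Z_K)=\pm\,\SW(Z)\cdot\Delta_K(e^{2[T]}),
\]
where $\Delta_K$ is the symmetrized Alexander polynomial.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

The following proposition is proved in Section \ref{sec:complement}.

\begin{proposition}\label{prop:cap}
Let $X$ be a closed, connected, oriented, indefinite, smooth $4$-manifold. There are a connected nonorientable surface $F\subset X$ with exterior $E$, and a compact oriented $4$-manifold $N$ with $\partial N=-\partial E$, satisfying the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=2em]
\item The manifold $Z:=E\cup N$ has a Lefschetz fibration over $S^2$ of odd genus $h\geq3$, and some regular fiber $\Sigma^+$ lies in the interior of $E$.
\item $N$ is simply-connected.
\item Two disjoint balls in $X$ meet $F$ in Hopf annuli, with cores $\alpha_1$ and $\alpha_2$. The surface $F-(\alpha_1\cup\alpha_2)$ is connected, and its fundamental group normally generates $\pi_1(X)$.
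\end{enumerate}
\end{proposition}

Let $R_1,R_2\subset E$ be the rim tori of $\alpha_1,\alpha_2$.

\begin{lemma}\label{lem:reglue}
Let $Z'$ be obtained by gluing $E$ to $N$ by any diffeomorphism of their boundaries. Then $Z'$ and $Z'-R_1$ are simply-connected, $[R_1]\neq0$, and $b_\pm(Z')\geq2$.
\end{lemma}

\begin{proof}
Isotope the $R_i$ into the circle bundle $\partial E\to F$, so that they become the preimages of the $\alpha_i$. The manifold $M:=\partial E-(R_1\cup R_2)$ is connected. By van Kampen's theorem and (b),
\[
\pi_1\bigl(Z'-(R_1\cup R_2)\bigr)\cong\pi_1(E)/\langle\!\langle\pi_1(M)\rangle\!\rangle .
\]
The group $\pi_1(M)$ contains a meridian of $F$ and maps onto $\pi_1(F-(\alpha_1\cup\alpha_2))$. Killing the meridian gives $\pi_1(X)$, so the quotient is trivial by (c). In particular, $Z'$ and $Z'-R_1$ are simply-connected.

Since the complement of $R_1\cup R_2$ has no first homology, intersection with $R_1$ and $R_2$ maps $H_2(Z')$ onto $\Z^2$. So the two tori span an isotropic subgroup of rank two.
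\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
The complement $X-F$ is diffeomorphic to the interior of $E\subset Z$. The manifold $Z$ is simply-connected by Lemma \ref{lem:reglue}. It is symplectic by Gompf's theorem \cite[Theorem 10.2.18]{GS99}, since it has a Lefschetz fibration of genus at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Case 1: $X$ is definite.} Reversing the orientation if necessary, assume that $b_+(X)=0$. Let $B_0$ be the boundary of a $3$-ball in $X$. The corresponding branched double cover is $Y_0=X\#X$, with the involution $c$ that exchanges the summands. By Donaldson's theorem \cite{Don87}, $X$ has a spin$^c$ structure with $c_1^2=-b_2(X)$. Placing it on one summand and its conjugate on the other gives $\fs_0$ with $c^*\fs_0\cong\overline{\fs}_0$ and $d(\fs_0)=0$.

Choose disjoint arcs $a_1,\dots,a_k$ that meet the $3$-ball only at their endpoints on $B_0$ and represent a basis of $H_1(X)/\text{torsion}$. Let $B$ be obtained by adding tubes to $B_0$ along these arcs. The corresponding cover $Y$ of $(X,B)$ is obtained from $Y_0$ by equivariant surgery on the circles $\ell_j$ lying over the $a_j$. Their classes $(a_j,-a_j)$ form part of a basis of $H_1(Y_0)/\text{torsion}$, and they span the $(-1)$-eigenspace. Hence $b_1(Y)^{-c}=0$ and $b_+(Y)=0$, and the belt spheres of the surgeries are null-homologous.

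It follows that the restriction maps from $H^2(Y_0)$ and $H^2(Y)$ to $H^2(Y_0-\bigcup\nu\ell_j)$ are isomorphisms. So $\fs_0$ determines a spin$^c$ structure $\fs$ on $Y$ with $c^*\fs\cong\overline\fs$ and $d(\fs)=0$. By Theorem \ref{thm:real}(a), the set $\mathcal D(X,B)$ is nonempty.

Put $F_n:=B\#P_n$. These surfaces are topologically isotopic in a ball by Proposition \ref{prop:planes}. They all have normal Euler number $2$, so a diffeomorphism between two of the pairs $(X,F_n)$ must preserve the orientation. Corollary \ref{cor:real} completes this case.

\vspace{1mm}
\noindent\textbf{Case 2: $X$ is indefinite.} Take $F$, $E$, $N$, and $Z$ from Proposition \ref{prop:cap}. Fix a total order on the free abelian group $H_2(Z)$ that is compatible with addition. Leading coefficients are then multiplicative in $\Z[H_2(Z)]$. Since $Z$ is symplectic and $b_+(Z)>1$, the element $\SW(Z)$ has a leading coefficient $c_0\neq0$.

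Let $p_0,p_1,\dots$ be distinct odd primes not dividing $c_0$. Let $K_n$ be a twist knot with
\[
\Delta_{K_n}(t)=2p_nt-(4p_n-1)+2p_nt^{-1}.
\]
Since $\Delta_{K_n}(-1)\equiv1\pmod8$, we have $\Arf(K_n)=0$. Define $F_n$ by replacing the Hopf annulus around $\alpha_1$ with $G_{K_n}$. By Proposition \ref{prop:rim}, the $F_n$ are topologically isotopic in a ball.

The exterior $E_n$ of $F_n$ is obtained from $E$ by knot surgery along $R_1$. Put $Z_n:=E_n\cup N$. By Lemma \ref{lem:reglue} and Theorem \ref{thm:FS}, the leading coefficient of $\SW(Z_n)$ is $\pm2p_nc_0$.

Suppose that $(X,F_m)$ and $(X,F_n)$ are diffeomorphic. Then $E_m\cong E_n$, so $Z_n$ is also a union of $E_m$ and $N$. In other words, $Z_n$ is obtained by knot surgery with $K_m$ along $R_1$ in a manifold $Z'$ as in Lemma \ref{lem:reglue}. This holds whether or not the diffeomorphism preserves the orientation. Theorem \ref{thm:FS} shows that $\SW(Z_n)$ is divisible by $\Delta_{K_m}(e^{2x})$ for some nonzero class $x$. Comparing leading coefficients gives $2p_m\mid 2p_nc_0$, so $m=n$.
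\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
Take $C:=F\amalg\Sigma^+$ from Proposition \ref{prop:cap}, and put $U:=X-C$. The surfaces $C\amalg P_n$ are topologically isotopic by Proposition \ref{prop:planes}. To distinguish them, we first embed $U$ in the quotient of an anti-symplectic involution.

Let $Z_1$ be the fiber sum of $Z$, along $\Sigma^+$, with a genus $h$ Lefschetz fibration whose vanishing cycles normally generate the fundamental group of the fiber. The hyperelliptic fibration is an example. Let $\Sigma_1$ be a regular fiber in the second summand, and choose a symplectic form $\omega$ on $Z_1$ for which $\Sigma_1$ is symplectic. Then $U$ embeds in $U':=Z_1-\nu\Sigma_1$, which is simply-connected.

We may write $\nu\Sigma_1=\Sigma_1\times\{\rho\leq\epsilon\}$ in polar coordinates, with $\omega=\tau+\rho\,d\rho\wedge d\theta$. By Moser's theorem, there is an involution $r$ of $\Sigma_1$ with nonempty fixed set and $r^*\tau=-\tau$. On the region $0<\rho<\epsilon$, the involution
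\[
(x,\rho,\theta)\longmapsto\bigl(r(x),\sqrt{\epsilon^2-\rho^2},\theta\bigr)
\]
pulls $\omega$ back to $-\omega$. Use it to glue $(Z_1-\Sigma_1,\omega)$ to $(Z_1-\Sigma_1,-\omega)$, as in \cite{Gom95}. The result $Y$ is closed, simply-connected, and symplectic. Exchanging the two copies is an anti-symplectic involution $c$, whose fixed set is a nonempty union of tori. Moreover,
\[
\frac{b_+(Y)+1}{2}=\frac{\chi(Y)+\sigma(Y)}4=2\cdot\frac{\chi(Z_1)+\sigma(Z_1)}{4}+(h-1).
\]
This is even, because $Z_1$ is almost complex and $h$ is odd. Let $Q:=Y/\langle c\rangle$ and let $B$ be the branch surface. Then $U'\subset Q-B$, and $\mathcal D(Q,B)$ is nonempty by Theorem \ref{thm:real}(b).

Now suppose that $\Phi:(X,C\amalg P_m)\to(X,C\amalg P_n)$ is a diffeomorphism. No component of $C$ is a projective plane, so $\Phi(P_m)=P_n$ and $\Phi(U)=U$. The normal Euler number shows that $\Phi$ preserves the orientation. By the disk theorem, there is a compactly supported diffeomorphism $\Psi$ of $U$ that agrees with $\Phi$ on the ball containing $P_m$. Extend $\Psi$ to $Q$ by the identity.

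Form $B\#P_m$ and $B\#P_n$ by tubing along arcs $\gamma_m$ and $\gamma_n$. Choose these arcs to agree outside the ball, and to enter $U'$ and the ball once each. Then $\Psi(B\#P_m)$ is obtained by tubing $B$ to $P_n$ along $\Psi(\gamma_m)$, which agrees with $\gamma_n$ outside $U'$. Since $\pi_1(U'-P_n)$ is generated by a meridian, the two arcs are homotopic with an endpoint moving on $\partial\nu P_n$. They are therefore isotopic.

A tube is determined up to isotopy by its core and one of two orientation choices \cite{Boy88}. Here the two choices are interchanged by sliding a foot around an orientation-reversing loop of $P_n$. Thus $(Q,B\#P_m)\cong(Q,B\#P_n)$, preserving the orientation, and Corollary \ref{cor:real} gives $m=n$.
\end{proof}

\section{Broken Lefschetz fibrations}\label{sec:BLF}

The goal of this section is Proposition \ref{prop:nullbraid}, which provides a fibration whose braid is null-homologous.

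\subsection{Set up}\label{subsec:setup}
By a \emph{one-fold fibration} we mean a smooth map $f:X\to S^2$ with connected fibers that is injective on its critical set, and whose critical set consists of the following.
\begin{itemize}[leftmargin=2em]
\item Finitely many Lefschetz points, modeled on $(z,w)\mapsto zw$ in oriented charts.
\item One circle $\Gamma$ of indefinite folds, locally modeled on $(\theta,x_1,x_2,x_3)\mapsto(\theta,x_1^2+x_2^2-x_3^2)$.
\end{itemize}
Such a map gives a decomposition $X=X_l\cup X_r\cup X_h$; see \cite{Bay09}. The \emph{low side} $X_l$ and the \emph{high side} $X_h$ are Lefschetz fibrations over disks. Their fibers are closed surfaces $\Sigma$ and $\Sigma^+$ of genera $g$ and $g+1$. We call $f$ \emph{simplified} if $X_l$ contains no critical points, so that $X_l=\Sigma\times D^2$.

The middle piece $X_r$ is a bundle over $S^1$ whose fiber is $\Sigma\times[0,1]$ with one $1$-handle attached. Let $\kappa\subset\Sigma^+$ be the belt circle of this handle. Extend the core of the handle down to an arc $a$ with endpoints $p,q\in\Sigma\times\{0\}$. These arcs sweep out an annulus or M\"obius band $A\subset X_r$ containing $\Gamma$. Its boundary $\beta\subset\partial X_l$ is a closed $2$-braid, which we call the \emph{braid} of $f$. We orient $\beta$ and $\Gamma$ by the base circle.

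Removing the core of a $1$-handle leaves a product, so
\begin{equation}\label{eq:product}
X_r-\nu A\cong\partial X_h\times[0,1].
\end{equation}
This identifies $\partial X_l-\nu\beta$, fiber by fiber, with the complement in $\partial X_h$ of a bundle of annuli around $\kappa$.

We use two known results.

\begin{theorem}\label{thm:BLF}
Let $X$ be a closed, connected, oriented, smooth $4$-manifold.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=2em]
\item Every map $X\to S^2$ is homotopic to a simplified one-fold fibration \cite{Wil10, BS23}.
\item \textup{(Flip and slip \cite{Bay08, Lek09, BS23}.)} A simplified one-fold fibration can be changed, by a homotopy supported in $X_l\cup X_r$, to a one-fold fibration whose low side is the old high side $X_h$. The new high side has genus $g+2$ and four Lefschetz points, with nonseparating vanishing cycles.
\end{enumerate}
\end{theorem}

The sources for (a) allow the fold set to be empty. In that case, a birth move \cite{Lek09} creates a fold circle, and the Lefschetz points can then be pushed to its high side. In (b), the four Lefschetz points replace the four cusps created by the two flips.

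\subsection{Pushing Lefschetz points to the high side}
Assume that $g\geq2$. The surface braid group $B_2(\Sigma)$ is then the kernel of $\operatorname{Mod}(\Sigma,\{p,q\})\to\operatorname{Mod}(\Sigma)$. For $b\in B_2(\Sigma)$, let $[b]\in H_1(\Sigma)$ be the sum of the classes of its strands. The next lemma records the freedom in the standard push move.

\begin{lemma}\label{lem:push}
Let $f$ be a one-fold fibration with $g\geq2$, and let $d_1,\dots,d_n\subset\Sigma$ be the vanishing cycles of its low side. Then $X$ has a simplified one-fold fibration $f'$ with the same low fiber, whose vanishing cycles are those of $X_h$ together with lifts of the $d_i$. Moreover, the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=2em]
\item If the nonseparating $d_i$ are linearly dependent in $H_1(\Sigma)$, then $f'$ can be chosen so that $\kappa$ is null-homologous in its high side.
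\item If $\beta$ is null-homologous in $X_l$, then $f'$ can be chosen so that its braid $b$ satisfies $[b]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose any curves $\tilde d_i\subset\Sigma-\{p,q\}$ that are isotopic in $\Sigma$ to the $d_i$, and let $t_i$ be the Dehn twist about $\tilde d_i$. The monodromy of the pair $(\partial X_l,\beta)$ can be written as
\begin{equation}\label{eq:monodromy}
b\,t_1\cdots t_n,\qquad b\in B_2(\Sigma).
\end{equation}
Thus $X_l$ is obtained from $\Sigma\times D^2$ by attaching Lefschetz $2$-handles along the $\tilde d_i$, and $\beta$ is the closed braid $b\subset\Sigma\times S^1$, which is disjoint from these handles. The piece $X_r$ is a round $1$-handle attached along $\beta$, so we may attach it before the $2$-handles. This gives a simplified fibration $f'$ with braid $b$, in which the curves $\tilde d_i\subset\Sigma^+-\kappa$ are vanishing cycles. We are free to replace any $\tilde d_i$ by its image under a braid $x\in B_2(\Sigma)$.

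For (a), choose a relation $\sum a_i[d_i]=0$ among the nonseparating $d_i$, with $\gcd(a_i)=1$. Then $\sum a_i[\tilde d_i]$ is a multiple of $[\kappa]$ in $H_1(\Sigma^+)$. Pushing $p$ around a loop that meets $d_i$ algebraically once changes $[\tilde d_i]$ by $\pm[\kappa]$. We can therefore arrange that $\sum a_i[\tilde d_i]=[\kappa]$.

For (b), let $W\subset H_1(\Sigma)$ be the span of the $[d_i]$. The class $[b]$ represents $[\beta]$ in $H_1(X_l)=H_1(\Sigma)/W$, so $[b]\in W$. Replacing $\tilde d_i$ by $x(\tilde d_i)$ multiplies $t_i$ on the left by the braid $xt_ix^{-1}t_i^{-1}$. The class of this braid is $[x]-(t_i)_*[x]$, which can be any multiple of $[d_i]$. By \eqref{eq:monodromy}, we can therefore change $[b]$ by any multiple of $(t_1\cdots t_{i-1})_*[d_i]$. This class is congruent to $[d_i]$ modulo $[d_1],\dots,[d_{i-1}]$. So these classes span $W$, and we can make $[b]=0$.
\end{proof}

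\begin{lemma}\label{lem:fold}
The braid of any one-fold fibration is null-homologous in $X$.
\end{lemma}

\begin{proof}
The surface $A$ shows that $[\beta]=2[\Gamma]$. The tangent planes to the fibers have an Euler class $e\in H^2(X-\Gamma)$, since deleting isolated points does not change $H^2$. A $2$-sphere linking $\Gamma$ is homologous in $X-\Gamma$ to $\pm([\Sigma^+]-[\Sigma])$, so $e$ evaluates to $\pm2$ on it. The coboundary of $e$ in $H^3(X,X-\Gamma)\cong H_1(\Gamma)$ is therefore $\pm2[\Gamma]$. By exactness, it maps to zero in $H^3(X)\cong H_1(X)$.
\end{proof}

\begin{proposition}\label{prop:nullbraid}
If $X$ is indefinite, then it has a simplified one-fold fibration with $g\geq2$ even whose braid satisfies $[\beta]=0$ in $H_1(\Sigma)$.
\end{proposition}

\begin{proof}
An indefinite unimodular form has a primitive isotropic vector. So there are classes $x,y\in H_2(X)$ with $x\cdot x=0$ and $x\cdot y=1$. By the Pontryagin--Thom construction and Theorem \ref{thm:BLF}(a), there is a simplified one-fold fibration whose fiber represents $x$.

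A flip and slip followed by a push raises $g$ by one and adds four nonseparating vanishing cycles. (When $g\leq1$, we use the usual push move.) Repeating this, we may assume that $g\geq2$ is even and that $X_h$ has more than $2(g+1)$ nonseparating vanishing cycles. These are linearly dependent.

Perform a flip and slip, and push as in Lemma \ref{lem:push}(a). For the resulting simplified fibration, $\kappa$ is null-homologous in $X_h$. We claim that $H_1(X_h)\to H_1(X)$ is then injective. Attaching $X_r$ to $X_h$ adds a $2$-handle along $\kappa$ and a $3$-handle, so it does not change $H_1$. Attaching $\Sigma\times D^2$ kills only the meridian of $\Sigma$, which is already null-homologous because $x\cdot y=1$. This proves the claim.

Perform one more flip and slip. The new low side is this $X_h$. By the claim and Lemma \ref{lem:fold}, the new braid is null-homologous in it. Lemma \ref{lem:push}(b) now gives the required fibration. The last two steps raised $g$ by two, so $g$ is still even.
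\end{proof}

\section{Surfaces with symplectic complements}\label{sec:complement}

In this section we prove Proposition \ref{prop:cap}. Fix a fibration as in Proposition \ref{prop:nullbraid}, and write $X_l=\Sigma\times D$.

\subsection{Capping the braid}\label{subsec:hat}
Give $\Sigma$ a hyperelliptic complex structure. The symmetric square $\Sym^2\Sigma$ is a smooth complex surface, and its diagonal $\mathcal E$ is a smooth connected curve. We have
\[
B_2(\Sigma)=\pi_1(\Sym^2\Sigma-\mathcal E),\qquad H_1(\Sigma)=\pi_1(\Sym^2\Sigma).
\]
The positive meridians of $\mathcal E$ are the positive half twists $\sigma_\gamma$ along embedded arcs $\gamma$ from $p$ to $q$. They form one conjugacy class, which generates the kernel of $b\mapsto[b]$.

The orbits of the hyperelliptic involution form a holomorphic sphere $\mathcal H\subset\Sym^2\Sigma$. It meets $\mathcal E$ transversely at $2g+2$ points. Hence some product of $2g+2$ positive half twists is trivial, and the inverse of a positive half twist is a product of positive half twists. So \emph{every braid $b$ with $[b]=0$ is a product of positive half twists}.

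Choose embedded arcs $\gamma_0,\dots,\gamma_{2g}$ from $p$ to $q$ such that the loops $\gamma_j\gamma_0^{-1}$ generate $\pi_1(\Sigma)$. Since $[\beta]=0$, we can write
\begin{equation}\label{eq:factorization}
\beta=\sigma_{\gamma_0}^2\cdot\sigma_{\gamma_0}^2\cdot\sigma_{\gamma_0}\sigma_{\gamma_1}\cdots\sigma_{\gamma_{2g}}\cdot\beta',
\end{equation}
where $\beta'$ is a product of positive half twists. This factorization gives a map $u:D\to\Sym^2\Sigma$ that extends $\beta$ and meets $\mathcal E$ transversely and positively, say at $n$ points. Define
\[
H:=\{(x,t)\in\Sigma\times D: x\in u(t)\},\qquad F:=A\cup H.
\]
The surface $H$ is a connected double cover of $D$ with $n$ branch points. Near each branch point it is given by $t=y^2$, in oriented complex coordinates $y$ on the fiber and $t$ on the base.

The closed surface $F$ is connected and nonorientable. This is clear if $A$ is a M\"obius band. If $A$ is an annulus, then $f|_A$ has a fold, whereas $H$ is oriented by its projection to $D$; so the orientations cannot be matched along both boundary circles.

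\begin{lemma}\label{lem:conditionc}
The surface $F$ satisfies condition \textup{(c)} of Proposition \ref{prop:cap}.
\end{lemma}

\begin{proof}
Each of the first two factors $\sigma_{\gamma_0}^2$ in \eqref{eq:factorization} gives a ball meeting $H$ in a Hopf annulus. Its core $\alpha_i$ is the preimage of a segment joining two branch values. The complement of $\alpha_1\cup\alpha_2$ is connected, because there are further branch points.

Consider the path from the base point to the branch value of one of the next $2g+1$ factors $\sigma_{\gamma_j}$. Its preimage is an arc in $H-(\alpha_1\cup\alpha_2)$ from $p$ to $q$, which is homotopic to $\gamma_j$ in $\Sigma\times D$. So $F-(\alpha_1\cup\alpha_2)$ carries the loops $\gamma_j\gamma_0^{-1}$ and $a\gamma_0^{-1}$. These generate the fundamental group of the fiber of $X_r\to S^1$, which contains $\Sigma^+$. Finally, $\pi_1(\Sigma^+)\to\pi_1(X)$ is onto, since $X$ is built from $\Sigma^+\times D^2$ with handles of index at least two.
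\end{proof}

By \eqref{eq:product}, the exterior of $F$ is
\begin{equation}\label{eq:exterior}
E\cong X_h\cup(X_l-\nu H),
\end{equation}
where the two pieces are glued along $\partial X_l-\nu\beta$. Away from the branch values, the fibers of $X_l-\nu H$ are copies of $\Sigma$ with two disks removed. We want to join the two boundary circles of each fiber by an annulus.

The ways of doing so are described by a line bundle. Let $\mathcal L\to\Sym^2\Sigma$ be the complex line bundle with fiber $T_p\Sigma\otimes T_q\Sigma$ over $\{p,q\}$, and put $L:=u^*\mathcal L$. Identify the two disks with the unit disks in $T_p\Sigma$ and $T_q\Sigma$. A small nonzero element $s\in L_t$ determines the annulus
\begin{equation}\label{eq:annulus}
\{(\xi,\eta)\in T_p\Sigma\times T_q\Sigma:\ \xi\otimes\eta=s,\ |\xi|\leq1,\ |\eta|\leq1\}.
\end{equation}
Over a circle in $D$ that avoids the branch values, fillings by a bundle of annuli correspond in this way to homotopy classes of nowhere-zero sections of $L$.

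\subsection{The model at a branch point}
Let $\Delta=\{|t|\leq1\}$ be a disk around a branch value, over which $H=\{t=y^2\}$. Put $w=t-y^2$, and take $\nu H=\{|w|\leq\delta\}$ over $\Delta$ for a small $\delta>0$.

Let $0<\epsilon\ll\delta^2$. The map $J(\zeta)=\zeta+\epsilon/\zeta$ takes $\{|\zeta|>\sqrt\epsilon\}$ biholomorphically onto the complement of the segment $[-2\sqrt\epsilon,2\sqrt\epsilon]$. Let $\Omega$ be the closed disk bounded by the curve in this region on which $|J|=\delta$. Define
\[
N_\Delta:=\bigl\{(v,\zeta,t)\in\mathbb C\times\Omega\times\Delta:\ v^2=\zeta^2(t-\zeta)-\epsilon\zeta\bigr\}.
\]

\begin{lemma}\label{lem:local}
The manifold $N_\Delta$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=2em]
\item Replacing $\nu H$ over $\Delta$ by $N_\Delta$ gives a Lefschetz fibration over $\Delta$ with two critical points. The fibers of $N_\Delta$ over $\partial\Delta$ are annuli.
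\item The corresponding section of $L|_{\partial\Delta}$ has winding number $-3$ with respect to a trivialization of $L|_\Delta$.
\item The group $\pi_1(N_\Delta)$ is generated by a meridian of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\neq0$, put $y=v/\zeta$. The defining equation becomes
\begin{equation}\label{eq:joukowski}
t=y^2+J(\zeta).
\end{equation}
Setting $w=J(\zeta)$ therefore identifies a neighborhood of $\{\zeta\in\partial\Omega\}$ with a neighborhood of $\{|w|=\delta\}$, holomorphically and preserving $t$. We use this to glue.

By \eqref{eq:joukowski}, the function $t$ has two critical points with $\zeta\neq0$. They are at $y=0$, $\zeta=\pm\sqrt\epsilon$, and both are nondegenerate. Along $\zeta=0$, the pair $(v,t)$ is a coordinate system, so there are no others. For $|t|=1$, the fiber is the double cover of $\Omega$ branched at $0$ and at the small root of $\zeta^2-t\zeta+\epsilon$. This is an annulus, proving (a).

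For (b), let $|t|=1$, and write the equation as $v^2-t\zeta^2+\zeta^3+\epsilon\zeta=0$. When $\epsilon=0$, it defines a curve with a node at the origin. This curve is parametrized by $y\mapsto(v,\zeta)=(yw,w)$, and its two branches are the disks of $\nu H$ centered at $y=\pm\sqrt t$. The quadratic part of the equation is $z_+z_-$, where $z_\pm=v\pm\sqrt t\,\zeta$. To first order, on the branch through $y=\pm\sqrt t$ we have
\[
z_\pm=-4t\,(y\mp\sqrt t).
\]
For small $\epsilon$, the left side of the equation has a critical point near $(0,\epsilon/2t)$, with critical value $\epsilon^2/4t+O(\epsilon^3)$. By the Morse lemma with parameters, the annulus is the smoothing $z_+z_-=-\epsilon^2/4t$ of the node, to leading order. In terms of \eqref{eq:annulus}, it corresponds to the section
\[
s=-\frac{\epsilon^2}{64\,t^3}\;\partial_y\otimes\partial_y .
\]
Since $\partial_y\otimes\partial_y$ trivializes $L$ over $\Delta$, this proves (b).

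For (c), it suffices to consider $N_\Delta-\{\zeta=0\}$, since $\{\zeta=0\}$ has real codimension two. Project this space to $\Omega-\{0\}$. The fiber over $\zeta$ is $\{y:|y^2+J(\zeta)|\leq1\}$. It is contractible over the annulus where $|J|\leq1$. Over the remaining punctured disk, it consists of two disks. Collapsing the components of the fibers is a homotopy equivalence onto the union of the annulus and a double cover of the punctured disk. This union deformation retracts onto the annulus. The fundamental group is therefore generated by the loop $\{y=0,\ \zeta\in\partial\Omega\}$, which is a meridian of $H$.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Let $\Delta_1,\dots,\Delta_n$ be disjoint disks around the branch values, and let $D^\circ$ be the closure of their complement in $D$. Insert the model $N_{\Delta_i}$ over each $\Delta_i$. This prescribes a nowhere-zero section of $L$ over each $\partial\Delta_i$. By \eqref{eq:product}, the annuli around $\kappa$ in $\partial X_h$ prescribe a nowhere-zero section over $\partial D$. Let $e(u)$ be the relative Euler number of $L$ over $D$ with respect to this last section. By Lemma \ref{lem:local}(b), an extension of all these sections over $D^\circ$ has
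\[
k=e(u)+3n
\]
zeros, counted with sign.

We claim that we may assume $k\geq1$. Append to $\beta'$ in \eqref{eq:factorization} the trivial product of $2g+2$ half twists given by $\mathcal H$. This replaces $u$ by its connected sum with $\mathcal H$, and it raises $n$ by $2g+2$. The pullback of $\mathcal L$ under the double cover $\Sigma\to\mathcal H$ has degree $2(2-2g)$, so $e(u)$ changes by $2-2g$. Altogether, $k$ increases by
\[
(2-2g)+3(2g+2)=4g+8.
\]
Repeating this proves the claim. Lemma \ref{lem:conditionc} is unaffected.

Choose a small extension $s$ over $D^\circ$ with exactly $k$ zeros, near each of which it is a complex coordinate. Let $N^\circ\to D^\circ$ be the family \eqref{eq:annulus} defined by $s$. Near a zero of $s$, the projection has the form $(\xi,\eta)\mapsto\xi\eta$. So $N^\circ$ is a Lefschetz fibration with annular fibers, and the core of the annulus is a vanishing cycle. Put
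\[
N:=N^\circ\cup N_{\Delta_1}\cup\dots\cup N_{\Delta_n}.
\]
Then $(X_l-\nu H)\cup N$ is a Lefschetz fibration over $D$ with fiber $\Sigma^+$. By the choice of $s$ over $\partial D$, the gluing in \eqref{eq:exterior} extends to a fiber-preserving identification of its boundary with $\partial X_h$. Hence $Z=E\cup N$ is a closed manifold with a Lefschetz fibration over $S^2$. The genus $h=g+1$ is odd and at least $3$, and the fibers in the interior of $X_h$ lie in the interior of $E$. This proves (a).

The group $\pi_1(N^\circ)$ is generated by the core of the annulus and by lifts of the circles $\partial\Delta_i$. The core is null-homotopic because $k\geq1$, and each lift is freely homotopic into $N_{\Delta_i}$. By Lemma \ref{lem:local}(c), $\pi_1(N_{\Delta_i})$ is generated by a meridian of $H$, which is freely homotopic in $N$ to the core. Van Kampen's theorem now shows that $N$ is simply-connected, proving (b). Condition (c) is Lemma \ref{lem:conditionc}.
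\end{proof}

\begin{remark}
As a check on the winding number in Lemma \ref{lem:local}(b), apply the construction to the sphere $\mathcal H$ itself. It gives a fibration of genus $h=g+1$ over $S^2$ with $2(2g+2)+(4g+8)=8h+4$ critical points. This is the number of Dehn twists in the hyperelliptic relation.
\end{remark}

\begin{thebibliography}{OAI26}

\bibitem[ADK05]{ADK05} D.~Auroux, S.~K. Donaldson, and L.~Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. \textbf{9} (2005).

\bibitem[Bar26]{Bar26} D.~Baraglia, \emph{Exotic embedded surfaces and involutions from Real Seiberg--Witten theory}, Internat. J. Math. \textbf{37} (2026), 2650028; arXiv:2504.00281.

\bibitem[Bay08]{Bay08} R.~\.I. Baykur, \emph{Existence of broken Lefschetz fibrations}, Int. Math. Res. Not. (2008).

\bibitem[Bay09]{Bay09} R.~\.I. Baykur, \emph{Topology of broken Lefschetz fibrations and near-symplectic four-manifolds}, Pacific J. Math. \textbf{240} (2009).

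\bibitem[BM26]{BM26} R.~Bohm and I.~Montague, \emph{Miyazawa invariants of satellite surfaces}, arXiv:2611.34846.

\bibitem[Boy88]{Boy88} J.~Boyle, \emph{Classifying $1$-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988).

\bibitem[BS23]{BS23} R.~\.I. Baykur and O.~Saeki, \emph{Simplifying indefinite fibrations on $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[Don87]{Don87} S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987).

\bibitem[Don96]{Don96} S.~K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996).

\bibitem[EG22]{EG22} J.~B. Etnyre and M.~Golla, \emph{Symplectic hats}, J. Topol. \textbf{15} (2022).

\bibitem[Fin02]{Fin02} S.~Finashin, \emph{Knotting of algebraic curves in $\mathbb{CP}^2$}, Topology \textbf{41} (2002).

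\bibitem[FKV88]{FKV88} S.~Finashin, M.~Kreck, and O.~Viro, \emph{Non-diffeomorphic but homeomorphic knottings of surfaces in the $4$-sphere}, Lecture Notes in Math. 1346, Springer, 1988.

\bibitem[FQ90]{FQ90} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Univ. Press, 1990.

\bibitem[FS97]{FS97} R.~Fintushel and R.~J. Stern, \emph{Surfaces in $4$-manifolds}, Math. Res. Lett. \textbf{4} (1997).

\bibitem[FS98]{FS98} R.~Fintushel and R.~J. Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. \textbf{134} (1998).

\bibitem[FS09]{FS09} R.~Fintushel and R.~J. Stern, \emph{Six lectures on four $4$-manifolds}, Low dimensional topology, IAS/Park City Math. Ser. 15, Amer. Math. Soc., 2009.

\bibitem[Gom95]{Gom95} R.~E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995).

\bibitem[GS99]{GS99} R.~E. Gompf and A.~I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

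\bibitem[HS20]{HS20} N.~R. Hoffman and N.~S. Sunukjian, \emph{Null-homologous exotic surfaces in $4$-manifolds}, Algebr. Geom. Topol. \textbf{20} (2020).

\bibitem[JMZ21]{JMZ21} A.~Juh\'asz, M.~Miller, and I.~Zemke, \emph{Transverse invariants and exotic surfaces in the $4$-ball}, Geom. Topol. \textbf{25} (2021).

\bibitem[JT26]{JT26} W.~Jo and S.~Tagliente, \emph{Exotic involutions on irreducible $4$-manifolds from Real Seiberg--Witten theory}, arXiv:2610.40802.

\bibitem[Kim06]{Kim06} H.~J. Kim, \emph{Modifying surfaces in $4$-manifolds by twist spinning}, Geom. Topol. \textbf{10} (2006).

\bibitem[KR08]{KR08} H.~J. Kim and D.~Ruberman, \emph{Topological triviality of smoothly knotted surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem[Lek09]{Lek09} Y.~Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. \textbf{13} (2009).

\bibitem[Mar13]{Mar13} T.~E. Mark, \emph{Knotted surfaces in $4$-manifolds}, Forum Math. \textbf{25} (2013).

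\bibitem[Miy23]{Miy23} J.~Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in $4$-manifolds and exotic $P^2$-knots}, arXiv:2312.02041; to appear in Ann. of Math.

\bibitem[OAI26]{OAI26} OpenAI, \emph{A smoothly knotted two-sphere with infinite cyclic knot group}, preprint, December 2026.

\bibitem[Tau94]{Tau94} C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994).

\bibitem[Tau01]{Tau01} C.~H. Taubes, \emph{The Seiberg--Witten invariants and $4$-manifolds with essential tori}, Geom. Topol. \textbf{5} (2001).

\bibitem[Wil10]{Wil10} J.~Williams, \emph{The $h$-principle for broken Lefschetz fibrations}, Geom. Topol. \textbf{14} (2010).

\end{thebibliography}

\end{document}
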